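\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Optimal predicative variants of Hyland's Effective Topos\\ and the strength of the Minimalist Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ID}{\widehat{ID}_1}
\newcommand{\eff}{\mathbf{Eff}}
\newcommand{\peff}{\mathbf{pEff}}
\newcommand{\mf}{\mathbf{MF}}
\newcommand{\mtt}{\mathbf{mTT}}
\newcommand{\emtt}{\mathbf{emTT}}
\newcommand{\AR}{\mathbf{AR}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}^{\omega}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\List}{\mathsf{List}}
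\newcommand{\rec}{\mathsf{rec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\maketitle

\begin{abstract}
Maietti and Maschio built a predicative variant of Hyland's Effective Topos $\eff$ in Feferman's theory $\ID$, whose ordinal is $\varphi_{\varepsilon_0}(0)$. They intended it as an effective universe for the Minimalist Foundation $\mf$. Here we strengthen their theorem in two directions.

First, in a theory of the same strength we build a locally cartesian closed list-arithmetic pretopos with a fibration of sets and a classifier of small subobjects. It validates the Formal Church's thesis, and its comparison functor to $\eff$ preserves the classifier as well as the rest of the structure.

Second, if dependent products are required only along small maps, the same can be done in a strictly weaker theory, of ordinal $\varphi_\omega(0)$. Neither metatheory can be weakened.

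Finally, we settle the open problem of the strength of $\mf$. Both of its levels have ordinal exactly $\varphi_\omega(0)$, and so does its extension with Church's thesis. Its classical version proves the same second-order sentences as $(\Pi^0_1\text{-}\mathrm{CA})_{<\omega^\omega}$.

\medskip\noindent
Keywords: Effective topos, exact completion, type theory, predicativity\\
AMS classification: 03F50, 03F35, 03G30, 03B38
\end{abstract}

\section{Introduction}
Hyland's Effective Topos $\eff$ \cite{eff} extends Kleene realizability to higher-order logic and validates the Formal Church's thesis. Its construction is impredicative. Van den Berg and Moerdijk \cite{BM} gave a predicative account of it in algebraic set theory, which is strong enough to model Aczel's CZF.

Maietti and Maschio \cite{MM} worked in the much weaker theory $\ID$. Their main theorem provides a locally cartesian closed list-arithmetic pretopos $\peff$ with a fibration of sets and a classifier of small subobjects. It validates Church's thesis and has a functor to $\eff$ preserving the locally cartesian closed pretopos structure. Cioffo, Maietti and Maschio \cite{CMM} later analysed the fibration of sets and transferred the construction to extensions of CZF. In all these versions the functor lands in the discrete objects of $\eff$, so it cannot preserve the classifier.

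The motivation for $\peff$ is the Minimalist Foundation $\mf$ \cite{MS,m09}, which has an intensional level $\mtt$ and an extensional level $\emtt$. The best upper bound for $\mf$ known to us is again $\ID$ \cite{IMMS}. Maietti and Sabelli \cite{MSab} proved that the two levels are equiconsistent with each other and with the classical version $\emtt^c$. They record the exact strength of $\mf$ as an open problem.

Here we determine how strong the metatheory has to be, both for the categorical structure and for $\mf$.

First, we build a category $\peff_\omega$ with all the properties of $\peff$ listed above, in a theory with no more arithmetical strength than $\ID$. In addition, its comparison functor sends the classifier of small subobjects to the subobject classifier of $\eff$ (Theorems \ref{main} and \ref{compare}).

Second, we build a category $\peff_1$ in a theory of ordinal $\varphi_\omega(0)<\varphi_{\varepsilon_0}(0)$. It has the same properties, except that dependent products are provided only along small maps. In particular its sets still form locally cartesian closed list-arithmetic pretoposes. Both constructions are optimal (Theorem \ref{optimal}): a classifier alone forces the strength $\varphi_\omega(0)$, and together with unrestricted universal quantification of subobjects it forces that of $\ID$.

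Third, we show that $\mf$ lies at the lower of these two levels. We characterize the second-order theorems of $\mtt$, $\emtt$ and $\emtt^c$ exactly. The ordinal of each is $\varphi_\omega(0)$, and it does not change when Church's thesis, Markov's principle and the uniformity principle are added to $\emtt$ (Theorems \ref{conservative} and \ref{strength}).

Several ingredients come from earlier work. Our small maps follow \cite{JM,BM}, and our construction of dependent products relativizes that of Carboni and Rosolini \cite{CR}. Our weaker metatheory is a form of Weyl's principle of iteration, which Adams and Luo \cite{AL} studied in type theory. Interpreting types as partial equivalence relations is standard \cite{Beeson}. Van den Berg and Otten \cite{BO} combined it with propositions as subsingletons to prove conservativity of an impredicative type theory over higher-order arithmetic. What is new in our interpretation is that it needs only boundedly iterated jumps.

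We leave two matters aside. We do not claim that the comparison functors are full or faithful. Nor do we treat the extension of $\mtt$ by Church's thesis together with the full axiom of choice, for which the bound of \cite{IMMS} stands.

\section{How we build our predicative variants of $\eff$}
In \cite{MM} a small proposition is represented by a numerical code, and fixpoints are needed to decode it. We represent it by its set of realizers. This set is carried as a hidden component, on which no computation may depend. The steps are the following.
\begin{itemize}
\item[-] We fix a theory $\AR$ in which sets are formed by arithmetical comprehension and by recursion on numbers, and a finite-type theory $\ZZ$.
\item[-] In each we define a category of realized collections, whose elements have a numerical and a hidden component.
\item[-] We take exact completions, single out the small maps, and compare the result with $\eff$.
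\item[-] We obtain the lower bounds by interpreting $\AR$ in an arbitrary pretopos with a classifier.
\item[-] We use the same two components to interpret $\mf$ in intuitionistic $\AR$.
\end{itemize}

\section{Categorical preliminaries}
A \emph{cover} is a regular epimorphism. A pretopos is \emph{list-arithmetic} if it has parameterized list objects. Its slices are then list-arithmetic too, and pullback preserves list objects \cite{Mai10}. We write $N$ for $\List(1)$. A pretopos is \emph{Heyting} if pullback of subobjects always has a right adjoint, as it does in the locally cartesian closed case.

\begin{definition}\label{universe}
A \emph{predicative universe} is a list-arithmetic pretopos $\E$ with a class of \emph{small maps} satisfying the following conditions.
\begin{enumerate}
\item[(S1)] Small maps include the isomorphisms and are closed under composition, pullback and diagonals $Y\to Y\times_XY$. A map is small if its pullback along some cover is small.
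\item[(S2)] The full subcategory $\mathbf{Set}(X)$ of small maps in $\E/X$ is closed under finite limits, finite sums, quotients of equivalence relations and list objects.
\item[(S3)] For small $f$, the pullback functor $f^*$ has a right adjoint $\Pi_f$, which preserves smallness.
\item[(S4)] The functor of small subobjects is represented by an object $\Omega$.
\end{enumerate}
\end{definition}

Suppose a class of maps is closed under composition, pullback and diagonals. Then any map between two of its members over $X$ belongs to it, as one sees by factoring through the graph. Hence in a predicative universe each $\mathbf{Set}(X)$ is a locally cartesian closed list-arithmetic pretopos.

\begin{definition}
A \emph{weak dependent product} of $W\to Q$ along $q:Q\to P$ consists of $V\to P$ and $ev:q^*V\to W$ over $Q$, such that every $q^*Z\to W$ over $Q$ has the form $ev\circ q^*h$ for some $h:Z\to V$ over $P$.
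\end{definition}

Let $\C$ be finitely complete and let $\E=\C_{ex/lex}$. We use the following standard facts \cite{Car,CV}.
\begin{enumerate}
\item[(E1)] $\E$ is exact, and $\C$ is a full subcategory of projectives closed under finite limits. Every $Y$ has a \emph{presentation} $Y_1\rightrightarrows Y_0\to Y$, where $Y_0,Y_1\in\C$ and both $Y_0\to Y$ and $Y_1\to Y_0\times_YY_0$ are covers. A pair $Y_1\rightrightarrows Y_0$ presents an object $Y$ exactly when it induces an equivalence relation on $\C(Z,Y_0)$ for all $Z\in\C$. The quotient of this relation is then $\E(Z,Y)$.
\item[(E2)] For $P\in\C$ we have $\E/P\simeq(\C/P)_{ex/lex}$. If $\C$ has disjoint stable finite sums, then $\E$ is a pretopos and the inclusion preserves them.
\item[(E3)] Call a presheaf a \emph{sheaf} if it takes every cover, with its kernel pair, to an equalizer. An isomorphism between the restrictions of two sheaves to $\C$ extends to $\E$. Since covers are effective descent morphisms, a sheaf on $\E/X$ is representable if its restriction along one cover of $X$ is.
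\end{enumerate}

\begin{lemma}\label{lists}
Suppose $\C$ has parameterized list objects and $\List$ preserves pullbacks. Then $\E$ has parameterized list objects, and $\List(Y_1)\rightrightarrows\List(Y_0)$ presents $\List(Y)$.
\end{lemma}
\begin{proof}
As $\List$ preserves pullbacks, this pair presents some object $L$. The list constructors descend to $L$.

We first prove induction. Let $K,A\in\C$, and let $M\subseteq K\times\List(A)$ contain the empty lists and be closed under appending. Cover $M$ by $M_0\in\C$ and lift the two operations to $M_0$ by projectivity. Recursion in $\C$ gives a section of $M_0\to K\times\List(A)$, so $M$ is the whole object.

Now let $b:K\to B$ and $g:B\times Y\to B$ be given in $\E$. Lift them to presentations. Recursion in $\C$ gives $K_0\times\List(Y_0)\to B_0\to B$. Induction on $K_1\times\List(Y_1)$ shows that this map descends to $K\times L$. Induction on $K_0\times\List(Y_0)$ shows that the solution is unique.
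\end{proof}

\section{Weak theories of iterated comprehension}
\subsection{The known theories}
Let $L_2$ be the language of second-order arithmetic with symbols for the primitive recursive functions. We fix a bijective pairing, and write $X_a$ for the $a$-th column of $X$ and $X\oplus Y$ for the join. The \emph{ordinal} of a theory is the supremum of the order types of the primitive recursive, provably linear orders $\prec$ for which it proves
$$\mathrm{TI}(\prec):\qquad\forall X\,\big(\forall a\,(\forall b\prec a\ b\in X\to a\in X)\to\forall a\ a\in X\big).$$

For $\lambda\le\varepsilon_0$, let $\HH_\lambda$ be the classical theory $(\Pi^0_1\text{-}\mathrm{CA})_{<\lambda}$. It has arithmetical comprehension, induction for all formulas, and the axioms
\begin{equation}\label{hier}
\exists H\ \forall a\prec\alpha\ \forall x\,\big(x\in H_a\leftrightarrow\theta(x,a,H_{\prec a})\big)
\end{equation}
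for each $\alpha<\lambda$ and each arithmetical $\theta$ with parameters. Here $H_{\prec a}$ is the part of $H$ in the columns below $a$. As usual, it suffices to require (\ref{hier}) for the Turing jump.

Let $J_0(X)$ be the Turing jump and put $J_{k+1}(X)=\bigoplus_nJ_k^n(X)$. For each $k$, the statement $Y=J_k(X)$ is arithmetical, and $J_k(X)$ is the usual recoding of the $\omega^k$-th jump of $X$. Thus in $\HH_{\omega^\omega}$ the axioms (\ref{hier}) amount to the existence of all $J_k(X)$, one $k$ at a time.

Let $\ZZ$ be extensional Peano arithmetic in all finite types, with product types, all recursors, full induction, and Feferman's operator $\mu$ satisfying $fx=0\to f(\mu f)=0$.

We rely on the following results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] $\HH_{\omega^\omega}$ and $\HH_{\varepsilon_0}$ have ordinals $\varphi_\omega(0)$ and $\varphi_{\varepsilon_0}(0)$. Their arithmetical theorems are those of Peano arithmetic with transfinite induction below these ordinals. The second theory proves the consistency of the first \cite{Fef64,Sch,Fef77}.
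\item[(b)] Every $\alpha<\varphi_\omega(0)$ is provably well ordered in $\HH_{\omega^\omega}$ even when induction is restricted to arithmetical formulas \cite{MaMo}.
\item[(c)] $\ID$ and $\HH_{\varepsilon_0}$ have the same $\Pi^0_2$ theorems \cite{Fef82,Fri}. Every arithmetical theorem of $\ZZ$ is provable in $\HH_{\varepsilon_0}$; see \cite{Fef77} and \cite[\S8]{AF}, where extensionality can be eliminated by the usual relativization.
\end{enumerate}
\end{theorem}

\subsection{The theory $\AR$ of arithmetical recursion}
\begin{definition}
\emph{Set terms} and \emph{elementary formulas} are generated simultaneously. Elementary formulas are built from $\bot$, $t=s$ and $t\in S$ by connectives and number quantifiers, where $t,s$ are number terms and $S$ is a set term. Set terms are
$$X,\qquad\{x\mid\theta\},\qquad\rec(t,S,(i,Z).F),$$
where $\theta$ is elementary, $S$ and $F$ are set terms, and $i,Z$ are bound in $F$. General formulas may also contain set quantifiers. Equality of sets is defined extensionally.

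The theory $\AR^i$ has intuitionistic logic, the axioms of Heyting arithmetic with induction for all formulas, and the axioms
$$t\in\{x\mid\theta\}\leftrightarrow\theta[t/x],\qquad R(0)=S,\qquad R(n+1)=F[n/i,R(n)/Z],$$
where $R(n)$ is $\rec(n,S,(i,Z).F)$. The theory $\AR$ is its classical version. A subscript $0$ restricts induction to elementary formulas.
\end{definition}

By induction on terms, and on $n$ in the case of $\rec$, all set terms respect equality of sets.

\begin{theorem}\label{ARH}
$\AR$ is a conservative extension of $\HH_{\omega^\omega}$.
\end{theorem}
\begin{proof}
Each $J_k$ is given by a set term: $J_0$ is a comprehension, and
$$J_{k+1}(X)=\{\langle n,z\rangle\mid z\in\rec(n,X,(i,Z).J_k(Z))\}.$$
So $\AR$ extends $\HH_{\omega^\omega}$.

For conservativity we expand an arbitrary model of $\HH_{\omega^\omega}$. In it the following reductions hold, with indices given by primitive recursive functions:
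$$X\le_TJ_0(X)\le_TJ_k(X),\qquad J_k^n(X)\le_TJ_{k+1}(X),$$
$$Y\le_TX\ \Rightarrow\ J_k(Y)\le_TJ_k(X).$$
The last one follows by induction on $k$, with an inner induction on $n$.

We assign values to set terms $S(\vec x,\vec X)$ by recursion on $S$. At the same time we find $k$ such that the relation $z\in S(\vec x,\vec X)$, in the arguments $z,\vec x$, is computable from $J_k(A)$, where $A=\bigoplus\vec X$, by an index independent of $\vec X$. Variables are trivial. In the other two cases let $k$ work for the immediate set subterms.

A term $\{x\mid\theta\}$ is arithmetical in finitely many relations computable from $J_k(A)$. It is therefore computable from $J_0^m(J_k(A))$ for some fixed $m$, and so from $J_{k+1}(A)$.

For $\rec$, we have $R(0)\le_TJ_k(A)$. If $R(n)\le_TJ_k^{n+1}(A)$, then
$$F[n/i,R(n)/Z]\le_TJ_k(R(n)\oplus A)\le_TJ_k^{n+2}(A),$$
with an index obtained primitive recursively from the previous one. Define the sequence of indices by this recursion. Induction on $n$ in the model shows that they compute sets $R(n)$ satisfying the two equations. These sets are uniformly computable from $J_{k+1}(A)$.

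The axioms determine the values uniquely, so evaluation commutes with substitution. The values are definable, so full induction holds in the expansion.
\end{proof}

\subsection{From classical to intuitionistic proofs}
We combine Friedman's translation with Kripke semantics, in the manner of \cite{CH,Av}. Let $\preceq$ be a primitive recursive preorder of \emph{conditions} and let $D$ be a downward closed set. Read $\vee$ and $\exists$ as their De Morgan duals. Let forcing commute with $\wedge$ and both universal quantifiers, and put
\begin{align*}
p\Vdash\bot&\iff p\in D,\\
p\Vdash t=s&\iff t=s\vee p\in D,\\
p\Vdash t\in S&\iff\forall q,r\,(q\preceq p\wedge q\preceq r\wedge\langle r,t\rangle\in S^f\to q\in D),\\
p\Vdash\phi\to\psi&\iff\forall q\preceq p\,(q\Vdash\phi\to q\Vdash\psi).
\end{align*}
Here $X^f=X$ and $\{x\mid\theta\}^f=\{\langle q,x\rangle\mid q\Vdash\neg\theta\}$, and $(-)^f$ commutes with $\rec$. Thus $S^f$ records refutations of membership. Elementary formulas have elementary translations.

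\begin{lemma}\label{forcing}
$\AR^i$ proves that every condition forces any given theorem of $\AR$. Consequently $\AR$ and $\AR^i$ prove the same $\Pi^0_2$ sentences and the same sentences $\mathrm{TI}(\prec)$. The $\Pi^0_2$ statement also holds for $\AR_0$ and $\AR^i_0$.
\end{lemma}
\begin{proof}
By induction on formulas, forcing is monotone, conditions in $D$ force everything, and $\neg\neg\phi\to\phi$ is forced. For $t\in S$ the last point holds because its clause is the Kripke negation of a monotone predicate. The translation commutes with substitution, so classical logic is sound. An instance of induction is forced by induction on the translated formula. Forcing $t\in\{x\mid\theta\}$ amounts to forcing $\neg\neg\theta[t/x]$, which gives comprehension. The equations for $\rec$ follow from those for $\rec^f$.

Suppose $\AR$ proves $\forall x\exists y\,g(x,y)=0$. Take a single condition, which lies in $D$ exactly when $\exists y\,g(x,y)=0$. It forces both $\forall y\,\neg g(x,y)=0$ and its negation, so it lies in $D$. This argument respects restricted induction.

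Suppose $\AR$ proves $\mathrm{TI}(\prec)$, and let $X$ be progressive. Use $\preceq$ as the order of conditions. The set $D=\{a\mid\forall b\preceq a\ b\in X\}$ is downward closed and progressive. For $Y=\{\langle q,b\rangle\mid q\preceq b\}$ we have
$$p\Vdash b\in Y\iff\min(p,b)\in D.$$
Assume that $p$ forces $\forall b\prec a\ b\in Y$. If $p\prec a$, taking $b=p$ gives $p\in D$. If $a\preceq p$, then every $b\prec a$ is in $D$, so $a\in D$. In both cases $p\Vdash a\in Y$. Thus the progressiveness of $Y$ is forced. It follows that $a\Vdash a\in Y$ for every $a$, that is, $a\in D\subseteq X$.
\end{proof}

Let $\mathrm{AC!}$ be the scheme $\forall n\,\exists!Y\phi(n,Y)\to\exists Z\,\forall n\,\phi(n,Z_n)$.

\begin{lemma}\label{unique}
$\AR^i+\mathrm{AC!}$ proves every $\Pi^0_2$ theorem of $\ID$.
\end{lemma}
\begin{proof}
Fix $\alpha<\varepsilon_0$ and an elementary $\theta$. Gentzen's proof of transfinite induction up to $\alpha$ is intuitionistic and applies to all formulas. A \emph{hierarchy below $b$} is a set satisfying the equation in (\ref{hier}) for $a\prec b$, with all other columns empty. Such a set is unique by transfinite induction.

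Suppose hierarchies exist below all $a\prec b$. By $\mathrm{AC!}$ they are the columns $Z_a$ of one set $Z$. By uniqueness they extend one another, so
$$\{\langle a,x\rangle\mid a\prec b\wedge\theta(x,a,Z_a)\}$$
is a hierarchy below $b$. Transfinite induction now gives (\ref{hier}) for all elementary $\theta$.

Next use forcing with a single condition, which we omit from the notation. To force an instance of (\ref{hier}), it suffices to find $H$ such that
$$x\in H_a\iff{}\Vdash\neg\theta(x,a,H_{\prec a})\qquad(a\prec\alpha).$$
The right side is elementary and depends only on the columns of $H$ below $a$. So $H$ exists by the previous paragraph. Hence every theorem of $\HH_{\varepsilon_0}$ is forced. We conclude as in Lemma \ref{forcing}, using Theorem \ref{known}(c).
\end{proof}

\section{The categories of realized collections}
We treat $\AR$ and $\ZZ$ together and call either of them the \emph{metatheory}. A \emph{hidden variable} $\xi$ is a set variable in $\AR$, and a variable of any finite type in $\ZZ$. Hidden objects can be paired, and there are sequences $(\zeta_y)_{y\in\mathbb N}$ of them. In $\AR$ these are joins and columns. We write $\emptyset$ for the zero object of each type.

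In $\ZZ$, a formula is \emph{elementary} if it is built from numerical equations by connectives and number quantifiers. Using $\mu$, every such formula has a characteristic term. Sets are objects of type $1$, with $y\in\xi$ meaning $\xi y=0$.

In both theories a Kleene application $\{e\}(x)$ may be used inside a term, wherever it is defined. In $\AR$, for instance, $F(\{e\}(x))$ abbreviates $\{z\mid\exists y\,(\{e\}(x)\simeq y\wedge z\in F(y))\}$.

\begin{definition}
A \emph{realized collection} is a formula $A(x,\xi)$ with no other free variables. An arrow $A\to B$ is given by a numeral $e$ and a term $F(x,\xi)$ such that the metatheory proves
$$A(x,\xi)\to\{e\}(x){\downarrow}\wedge B(\{e\}(x),F(x,\xi)).$$
Arrows that provably agree on $A$ are identified, and composition is substitution. This defines a category $\C_1$ for $\AR$ and a category $\C_\omega$ for $\ZZ$. We write $\C$ for either.
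\end{definition}

\begin{lemma}\label{lex}
$\C$ is finitely complete and has disjoint stable finite sums. Each slice has parameterized list objects, and $\List$ preserves pullbacks.
\end{lemma}
\begin{proof}
The terminal object is $\{(0,\emptyset)\}$. Products pair both components, and equalizers add the evident equations to the defining formula. The initial object is $\bot$. In $A+B$ the numerical component is tagged by $0$ or $1$, and the hidden component is a pair whose unused entry is $\emptyset$. Tags are decidable, so sums are disjoint and stable.

An element of $\List_P(Q)$ consists of an element of $P$, a finite list $l$ of numbers and a sequence $\zeta$. We require that $(l_i,\zeta_i)$ be an element of $Q$ over the given element of $P$ for $i$ below the length of $l$, and that $\zeta_i=\emptyset$ otherwise. This construction clearly preserves pullbacks.

To define an arrow by list recursion, first compute its numerical component by iterating the given partial recursive function. This does not involve hidden components. Then obtain the hidden component by $\rec$ or by a recursor. Definedness, correctness and uniqueness follow by induction on the length.
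\end{proof}

In particular $N\cong\{(x,\emptyset)\mid x=x\}$.

\begin{definition}
For elementary $\beta(y,x,\xi)$ put
$$A.\beta=\{(\langle x,y\rangle,\xi)\mid A(x,\xi)\wedge\beta(y,x,\xi)\}.$$
A \emph{display} is an arrow isomorphic, over its codomain, to a projection $A.\beta\to A$. The class of displays is denoted by $\Sm$.
\end{definition}

\begin{lemma}\label{display}
\begin{enumerate}
\item[(a)] $\Sm$ contains the isomorphisms and the arrows $0\to A$ and $A+A\to A$. It is closed under composition, pullback, diagonals and sums of arrows. If $Q\to P$ is in $\Sm$, so is $\List_P(Q)\to P$.
\item[(b)] Every arrow has a weak dependent product along every display. If the arrow is itself a display, the product can be chosen to be one.
\item[(c)] In $\C_\omega$, weak dependent products exist along all arrows.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Elementary formulas are closed under the connectives, number quantifiers and substitution of terms. Composition uses a conjunction, pullback a substitution, the diagonal an equation $y=y'$, sums a case distinction, and lists a bounded quantifier.

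(b) Let $Q=P.\beta$ and $W\to Q$. Let $V$ consist of the $(\langle x,e\rangle,\langle\xi,\zeta\rangle)$ such that $P(x,\xi)$ and, whenever $\beta(y,x,\xi)$, the pair $(\{e\}(y),\zeta_y)$ is an element of $W$ over $(\langle x,y\rangle,\xi)$. Evaluation returns this pair. Given $q^*Z\to W$, abstract $y$ from its numerical component by the S-m-n theorem. Abstract $y$ from its hidden component by comprehension in $\AR$, or by $\lambda$-abstraction in $\ZZ$. This gives the required $Z\to V$.

If $W=Q.\gamma$, omit $\zeta$ and take for $V$ the display defined by the formula
$$\forall y\,\big(\beta(y,x,\xi)\to\{e\}(y){\downarrow}\wedge\gamma(\{e\}(y),\langle x,y\rangle,\xi)\big)$$
in the variable $e$.

(c) Replace $\zeta$ by a functional $\Phi$. Require that $(\{e\}(y),\Phi y\eta)$ be an element of $W$ over $(y,\eta)$ for every element $(y,\eta)$ of $Q$ over $(x,\xi)$. The rest is as in (b).
\end{proof}

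\section{Two strictly predicative versions of Hyland's Effective Topos}
\begin{definition}
We put $\peff_1=(\C_1)_{ex/lex}$ and $\peff_\omega=(\C_\omega)_{ex/lex}$. In this section and the next, $\E$ denotes either category.
\end{definition}

By (E2) and Lemmas \ref{lists} and \ref{lex}, $\E$ is a list-arithmetic pretopos.

\subsection{The fibration of sets}
\begin{definition}
A map $Y\to X$ of $\E$ is \emph{bounded} if, for every $P\to X$ with $P\in\C$, some display $Q\to P$ covers $P\times_XY$ over $P$. It is \emph{small} if both it and its diagonal are bounded.
\end{definition}

It suffices to test boundedness on one cover $P\to X$ with $P\in\C$, since every other map from $\C$ to $X$ factors through it. Two consequences follow. Boundedness and smallness can be checked after pullback along a cover. Also, for $P\in\C$, a map $Y\to P$ is small exactly when it has a \emph{small presentation}, namely one in which $Y_0\to P$ and $Y_1\to Y_0\times_PY_0$ are displays.

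\begin{lemma}
Small maps satisfy (S1) and (S2).
\end{lemma}
\begin{proof}
Bounded maps are clearly stable under pullback. Let $W\to Y\to X$ be bounded and let $P\to X$ be given. Cover $P\times_XY$ by a display $Q\to P$, and cover $Q\times_YW$ by a display $Q'\to Q$. Then the display $Q'\to P$ covers $P\times_XW$. So bounded maps compose.

The diagonal of a composite is the diagonal of the first map followed by a pullback of the diagonal of the second. A bounded monomorphism is small. This proves (S1), and with it closure under finite limits.

Let $R$ be an equivalence relation on $Y$ in $\mathbf{Set}(X)$. The quotient is bounded because $Y$ covers it. Its diagonal pulls back, along a cover, to the small map $R\to Y\times_XY$. So the quotient is small.

For sums and lists we may assume $X=P\in\C$. By Lemma \ref{display}(a), a sum of small presentations is a small presentation. So is $\List_P(Y_1)\rightrightarrows\List_P(Y_0)$, which presents $\List_P(Y)$ by (E2) and Lemma \ref{lists}.
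\end{proof}

\begin{lemma}\label{pi}
Small maps satisfy (S3). Moreover $\peff_\omega$ is locally cartesian closed.
\end{lemma}
\begin{proof}
Let $f:Y\to X$ be small and let $W\to Y$ be any map. We must represent the sheaf $Z\mapsto\Hom_Y(f^*Z,W)$ on $\E/X$.

\emph{Step 1: $f$ is a display $q:Q\to P$.} Choose a presentation of $W$, small over $Q$ if $W\to Q$ is small. Let $V_0$ be a weak dependent product of $W_0$ along $q$. Pull $W_1$ back along the pair of evaluations
$$q^*(V_0\times_PV_0)\to W_0\times_QW_0.$$
Let $V_1\to V_0\times_PV_0$ be a weak dependent product of the result along the projection $q^*(V_0\times_PV_0)\to V_0\times_PV_0$.

For $Z\in\C/P$ the object $q^*Z$ is projective. Hence $\Hom_P(Z,V_0)\to\Hom_Q(q^*Z,W)$ is onto, and two maps have the same image exactly when they lift jointly to $V_1$. By (E1) and (E3), $V_1\rightrightarrows V_0$ presents the required object. If $W\to Q$ is small, this presentation is small by Lemma \ref{display}(b).

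\emph{Step 2: $X=P\in\C$.} Take a small presentation of $Y$. Pullback preserves its coequalizer, so $\Hom_Y(Z\times_PY,W)$ is the equalizer of
$$\Hom_Y(Z\times_PY_0,W)\rightrightarrows\Hom_Y(Z\times_PY_1,W).$$
Both functors are representable by Step 1, so their equalizer is too. It is small if $W\to Y$ is.

\emph{Step 3: $X$ is arbitrary.} Apply Step 2 over a cover $P\to X$ and use (E3). Smallness can be checked over $P$.

In $\peff_\omega$, Lemma \ref{display}(c) lets us run the three steps for every $f$, with arbitrary presentations.
\end{proof}

\subsection{The classifier and Church's thesis}
\begin{lemma}\label{omega}
Small maps satisfy (S4).
\end{lemma}
\begin{proof}
Let $\Omega_0$ consist of the pairs $(0,\xi)$ with $\xi$ a set, and put $\mathsf{El}=\Omega_0.(y\in\xi)$. Every display $P.\beta\to P$ is the pullback of $\mathsf{El}$ along the arrow $(0,\{y\mid\beta\})$.

Let $\Omega_1$ consist of the $(\langle e,e'\rangle,\langle\xi,\xi'\rangle)$ such that $\{e\}$ maps $\xi$ into $\xi'$ and $\{e'\}$ maps $\xi'$ into $\xi$. By the S-m-n theorem, two arrows $P\to\Omega_0$ lift jointly to $\Omega_1$ exactly when their displays factor through each other over $P$. By projectivity, this means that the displays have the same image.

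So $\Omega_1\rightrightarrows\Omega_0$ presents an object $\Omega$. For $P\in\C$, the set $\E(P,\Omega)$ is naturally the set of images of displays over $P$, and these are the small subobjects of $P$. Small subobjects form a sheaf by (S1), so (E3) finishes the proof.
\end{proof}

Let $T$ and $\mathsf U$ be Kleene's predicate and result function. The Formal Church's thesis is the scheme
$$\mathrm{CT}:\qquad\forall x\exists y\,R(x,y)\to\exists e\,\forall x\,\exists z\,\big(T(e,x,z)\wedge R(x,\mathsf U(z))\big),$$
with all displayed variables ranging over $N$. In $\E$ we read it as an inclusion of subobjects of $X$, for $R\subseteq X\times N\times N$. The quantifiers exist because $N$ is small.

\begin{theorem}\label{main}
$\peff_1$ and $\peff_\omega$ are predicative universes validating $\mathrm{CT}$, and $\peff_\omega$ is locally cartesian closed. The $\Pi^0_2$ sentences valid in them are exactly those provable in $\AR$ and in $\ZZ$, respectively.
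\end{theorem}
\begin{proof}
Only $\mathrm{CT}$ and the last sentence remain. Cover the antecedent of $\mathrm{CT}$ by $Z\in\C$. As $Z\times N$ is projective, some arrow $k:Z\times N\to N$ of $\C$ chooses witnesses for $R$. Its value is a partial recursive function of the numerical components alone. The S-m-n theorem gives an arrow $Z\to N$ returning an index for $x\mapsto k(-,x)$. Searching for the computation gives an arrow $Z\times N\to N$. These two arrows witness the consequent.

A sentence $\forall x\exists y\,g(x,y)=0$ is valid exactly when the projection $\{g=0\}\to N$ is a cover, that is, when it has a section in $\C$. A section yields a proof of the sentence in the metatheory. Conversely, if the sentence is provable, searching for $y$ defines a section.
\end{proof}

\section{Comparison with Hyland's Effective Topos}
A partitioned assembly is a set with a function to $\mathbb N$, assigning to each element its realizer. Morphisms are the functions tracked on realizers by a partial recursive function. They form a category $\mathbf{pAsm}$, and $\eff\simeq\mathbf{pAsm}_{ex/lex}$ \cite{RR}.

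Interpret the metatheory in its full standard model. Send a realized collection to the set of pairs $(x,\xi)$ satisfying it, with $x$ as the realizer of $(x,\xi)$. This functor $\C\to\mathbf{pAsm}$ preserves finite limits, so it extends to an exact functor $\mathbf I:\E\to\eff$.

\begin{theorem}\label{compare}
$\mathbf I$ preserves finite limits, finite sums, quotients, list objects and dependent products along small maps. On $\peff_\omega$ it preserves all dependent products. In both cases it sends $\Omega$, with its generic small subobject, to the subobject classifier of $\eff$.
\end{theorem}
\begin{proof}
The constructions of Lemma \ref{lex} become the corresponding ones in $\mathbf{pAsm}$. Sums and lists in the completions are computed on presentations, so they are preserved.

The objects $V$ of Lemma \ref{display} become weak dependent products in $\mathbf{pAsm}$. Indeed, given a tracked map $q^*Z\to W$, the S-m-n theorem supplies $e$ from the realizer of $z\in Z$. The hidden components of the values form a sequence $\zeta$, or a functional $\Phi$, which exists in the full model and needs no tracking. Thus $\mathbf I$ carries Steps 1 and 2 of Lemma \ref{pi} to the same constructions in $\eff$. For a general base, the comparison map between the two dependent products becomes invertible over a cover, so it is invertible.

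Finally, let $W\to P$ be any map of $\mathbf{pAsm}$. Send $p\in P$ to the set of realizers of the elements of $W$ over $p$. This defines a map $P\to\mathbf I(\Omega_0)$, tracked by the constant $0$. The pullback of $\mathbf I(\mathsf{El})$ along it and the map $W\to P$ factor through each other. So every subobject of $P$ in $\eff$ is the image of such a pullback. The proof of Lemma \ref{omega} now shows that $\mathbf I(\Omega)$ classifies all subobjects.
\end{proof}

\begin{remark}
The classifier of $\eff$ is not a quotient of a subset of $\mathbb N$ with its standard realizers. Otherwise its cover by $\mathbf I(\Omega_0)$ would lift to that subset and would be constant. It follows that $\Omega$ is not small in $\E$. It also follows that the functor of \cite{MM}, all of whose values are such quotients, does not preserve the classifier.
\end{remark}

\section{Optimality of the metatheories}
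The lower bounds use only a small part of the structure above.

\begin{definition}
Let $\E$ be a pretopos with a parameterized natural numbers object $N$. An \emph{arithmetical classifier} is an object $\Omega$, for which $\Omega^N$ exists, representing a class of subobjects with two properties. The class contains the equality of $N$. It is closed under finite meets, finite joins, implication, and both quantifiers along projections $X\times N\to X$, all of which are required to exist for its members.
\end{definition}

Every predicative universe has an arithmetical classifier, and so does the category $\peff$ of \cite{MM}.

\begin{theorem}\label{optimal}
Let $\E$ be a pretopos with an arithmetical classifier.
\begin{enumerate}
\item[(a)] Every $\Pi^0_2$ theorem of $\AR$ is valid in $\E$.
\item[(b)] If $\E$ is Heyting, and in particular if it is locally cartesian closed, every $\Pi^0_2$ theorem of $\ID$ is valid in $\E$.
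\end{enumerate}
\end{theorem}
\begin{proof}
Let number variables range over $N$ and set variables over $\Omega^N$. By simultaneous induction, elementary formulas denote classified subobjects and set terms denote arrows into $\Omega^N$. Comprehension is classification followed by transposition, and $\rec$ is parameterized recursion. The axioms of $\AR^i_0$ are elementary formulas, and they hold.

(a) To interpret set quantifiers, pass to the topos of sheaves for the coherent topology on $\E$, taken in a large enough universe. The embedding is conservative. It preserves finite limits, joins, images, and all existing implications and universal quantifications. We obtain a model of $\AR^i_0$ in which elementary formulas keep their meaning.

The theory $\AR_0$ defines every $J_k$. By Theorem \ref{known}(a),(b), it proves all arithmetical theorems of $\HH_{\omega^\omega}$, which by Theorem \ref{ARH} are those of $\AR$. By Lemma \ref{forcing}, the $\Pi^0_2$ ones are provable in $\AR^i_0$.

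(b) Now all formulas can be interpreted in $\E$ itself. Full induction holds because $N$ is a parameterized natural numbers object. Equality on $\Omega^N$ is extensional equality, by uniqueness of classifying maps.

Let $X$ be the subobject of parameters on which $\forall n\exists!Y\phi$ holds. Then $\phi$ is a functional relation from $X\times N$ to $\Omega^N$, so it is the graph of an arrow. Transposing and using the pairing of $N$ gives a witness $X\to\Omega^N$ for $\mathrm{AC!}$. Lemma \ref{unique} applies.
\end{proof}

\begin{corollary}
Among pretoposes with an arithmetical classifier, $\peff_1$ validates the least possible set of $\Pi^0_2$ sentences. Among the Heyting ones, $\peff_\omega$ does so, and its set is that of the $\Pi^0_2$ theorems of $\ID$. The category $\peff_1$ is not Heyting.
\end{corollary}
\begin{proof}
Combine Theorems \ref{main}, \ref{optimal} and \ref{known}(c). If $\peff_1$ were Heyting, it would validate the consistency of $\HH_{\omega^\omega}$. That theory would then prove its own consistency, by Theorems \ref{main} and \ref{ARH}.
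\end{proof}

Thus the restriction of dependent products in $\peff_1$ cannot be avoided below the strength of $\ID$.

\section{The strength of the Minimalist Foundation}
The Minimalist Foundation quantifies over all collections, but its logic is not that of the subobjects of a pretopos, and it does not assume unique choice. We show that it therefore escapes Theorem \ref{optimal}(b).

\subsection{The theories $\mtt$ and $\emtt$}
We refer to \cite{m09} for the rules. The theory $\emtt$ is an extensional dependent type theory with four kinds of types.
\begin{itemize}
\item[-] \emph{Sets} are generated from $\mathsf N_0$, $\mathsf N_1$ and small propositions by $\Sigma$, $\Pi$, $+$, $\List$ and effective quotients by small equivalence relations. Their eliminators act towards all collections.
\item[-] \emph{Collections} are generated by $\Sigma$ from sets, propositions, $\Pw(1)$ and $\Pw(B)=B\to\Pw(1)$ for sets $B$. The elements of $\Pw(1)$ are the classes $[\phi]$ of small propositions modulo equivalence.
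\item[-] \emph{Propositions} are those of intuitionistic predicate logic over collections, with an equality $\mathsf{Eq}$ that reflects into judgemental equality. They have at most one proof, written $\mathsf{true}$, and eliminate only towards propositions.
\item[-] \emph{Small propositions} quantify only over sets, and use equality only on sets and on $\Pw(1)$.
\end{itemize}
As usual, terms are annotated, and the well-formedness of the types in a rule is counted among its premisses. The theory $\emtt^c$ adds excluded middle. The rule $\mathsf{propext}$ makes equivalent propositions equal as types.

The theory $\mtt$ is the intensional counterpart of $\emtt$. It has no quotients, and a collection $\mathsf{Prop_s}$ of small propositions takes the place of $\Pw(1)$. We use \cite[Proposition 1]{MSab}: $\mtt$ is interpreted in $\emtt+\mathsf{propext}$ by renaming $\mathsf{Id}$ to $\mathsf{Eq}$, $\mathsf{Prop_s}$ to $\Pw(1)$, and all proof terms to $\mathsf{true}$.

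There is an evident translation $\phi\mapsto\phi^\circ$ of $\AR^i$ into either level. Numbers range over $N=\List(\mathsf N_1)$, and sets over $\Pw(N)$ or $N\to\mathsf{Prop_s}$. Elementary formulas become small propositions, comprehension becomes abstraction, and $\rec$ becomes list elimination towards the collection of sets. The axioms for set terms follow from the computation rules. Induction is list elimination towards a proposition, and $0\neq n+1$ follows by elimination towards small propositions. So the translation is sound. It also sends $\AR$ into $\emtt^c$.

\subsection{The interpretation of $\emtt$ in $\AR^i$}
We let numbers code the closed untyped $\lambda$-terms bijectively. An open $\lambda$-term is read as the primitive recursive function that substitutes closed terms for its variables. Convertibility $\equiv$ is $\Sigma^0_1$. Heyting arithmetic proves the Church--Rosser theorem, so distinct Church numerals $\bar n$ are not convertible.

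In this subsection $\langle-,-\rangle$, $\pi_1$ and $\pi_2$ denote $\lambda$-terms for pairing and projections. We also use $\lambda$-terms for the successor and for numerical case distinction, and a recursor $\mathsf r$ with $\mathsf r\,a\,f\,\bar0\equiv a$ and $\mathsf r\,a\,f\,\overline{n+1}\equiv f\,\bar n\,(\mathsf r\,a\,f\,\bar n)$.

A \emph{value} is a pair $\bu=(u,U)$ of a $\lambda$-term and a set. A bare $\lambda$-term $u$ stands for $(u,\emptyset)$. Pairing and projections act on both components, using the join for sets. We write $\bu\equiv\bv$ if $u\equiv v$ and $U=V$. Each variable $x$ of $\emtt$ is assigned a value variable $\bx=(x,X)$.

Call a raw type \emph{small} if it is built hereditarily by the constructors of sets and small propositions, with no condition on the terms occurring in it. Substitution does not affect smallness, and every derivable set or small proposition is small.

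By simultaneous recursion on raw syntax we define a formula $\bu\approx_A\bv$ for each type $A$, a formula $\phi^*$ for each proposition $\phi$, and a value $\sem a=(a^0,a^1)$ for each term $a$. Here $a^0$ is a $\lambda$-term and $a^1$ is a set term. Square brackets denote substitution of values for the bound variables of a constructor.

\medskip\noindent\textbf{Types.} The formula $\bu\approx_A\bv$ is given by the following table.
$$\begin{array}{ll}
\mathsf N_0,\ \mathsf N_1,\ \phi&\bot,\ \top,\ \phi^*\text{ respectively}\\[2pt]
(\Sigma x\in B)C&\pi_1\bu\approx_B\pi_1\bv\ \wedge\ \pi_2\bu\approx_{C[\pi_1\bu]}\pi_2\bv\\[2pt]
(\Pi x\in B)C&\forall y,y'\,(y\approx_By'\to uy\approx_{C[y]}vy')\\[2pt]
B+C&(\pi_1u\equiv\pi_1v\equiv\bar0\wedge\pi_2u\approx_B\pi_2v)\\
&\quad\vee\ (\pi_1u\equiv\pi_1v\equiv\bar1\wedge\pi_2u\approx_C\pi_2v)\\[2pt]
\List(C)&\exists n\,(\pi_1u\equiv\pi_1v\equiv\bar n\wedge\forall i<n\ \pi_2u\,\bar i\approx_C\pi_2v\,\bar i)\\[2pt]
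B/R&u\approx_Bu\wedge v\approx_Bv\wedge R^*[u,v]\\[2pt]
\Pw(1)&0\in U\leftrightarrow0\in V\\[2pt]
\Pw(B)&\forall y,y'\,(y\approx_By'\to(y\in U\leftrightarrow y'\in V))
\end{array}$$

\noindent\textbf{Propositions.} The translation $(-)^*$ commutes with $\bot$ and the connectives, and $\mathsf{Eq}(A,a,b)^*$ is $\sem a\approx_A\sem b$. A quantifier over $B$ becomes a quantifier over the values $\bx$ with $\bx\approx_B\bx$. If $B$ is small, we replace $X$ by $\emptyset$ and quantify only over $x$. Consequently $\approx_A$ is \emph{elementary whenever $A$ is small}.

\medskip\noindent\textbf{Terms.} A variable $x$ denotes $\bx$. The terms $\mathsf{true}$ and $\star$ and the eliminator of $\mathsf N_0$ denote $\bar0$. Further,
$$\begin{array}{ll}
\sem{\langle b,c\rangle}=\langle\sem b,\sem c\rangle,&\sem{\mathsf{El}_\Sigma(d,m)}=\sem m[\pi_1\sem d,\pi_2\sem d],\\[2pt]
\sem{\lambda x.c}=\lambda x.c^0,&\sem{\mathsf{Ap}(f,b)}=f^0b^0\qquad\text{for $\Pi$-sets},\\[2pt]
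\sem{[b]}=b^0,&\sem{\mathsf{El}_Q(p,l)}=\sem l[p^0],\\[2pt]
\sem{\mathsf{inl}(b)}=\langle\bar0,b^0\rangle,&\sem{\mathsf{inr}(c)}=\langle\bar1,c^0\rangle,\\[2pt]
\sem{\mathsf{El}_{\mathsf N_1}(t,c)}=\sem c,&\sem{[\phi]}=(\bar0,\{z\mid\phi^*\}).
\end{array}$$
In the last clause $z$ is fresh, and we use $\emptyset$ if $\phi$ is not small. For $\Pw(B)$ we put
$$\sem{\lambda x.c}=(\bar0,\{x\mid0\in c^1[\emptyset/X]\}),\qquad\sem{\mathsf{Ap}(f,b)}=(\bar0,\{z\mid b^0\in f^1\}).$$
The value of $\mathsf{El}_+(w,d,e)$ is $\sem d[\pi_2w^0]$ or $\sem e[\pi_2w^0]$, according as $\pi_1w^0\equiv\bar0$ or $\pi_1w^0\equiv\bar1$. The case distinction is made by a $\lambda$-term in the first component and by comprehension in the second.

The empty list denotes $\langle\bar0,\bar0\rangle$, and
$$\sem{\mathsf{cons}(s,c)}=\langle\mathsf{succ}(\pi_1s^0),\ \lambda j.\,\text{if }j=\pi_1s^0\text{ then }c^0\text{ else }\pi_2s^0j\rangle.$$
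For $\mathsf{El}_{\List}(s,a,l)$ write $s|j=\langle j,\pi_2s^0\rangle$ and $s_j=\pi_2s^0j$, and put
\begin{align*}
h&=\mathsf r\,a^0\,(\lambda j\,z.\,l^0[s|j,\ s_j,\ z]),\\
H(n)&=\rec\big(n,\ a^1,\ (i,Z).\,l^1[s|\bar i,\ s_{\bar i},\ (h\bar i,Z)]\big),\\
\sem{\mathsf{El}_{\List}(s,a,l)}&=\big(h(\pi_1s^0),\ \{w\mid\exists n\,(\pi_1s^0\equiv\bar n\wedge w\in H(n))\}\big).
\end{align*}
This is the only use of $\rec$. Notice that first components never depend on set variables.

The interpretation commutes with substitution, by induction on raw syntax. First components agree as $\lambda$-terms. Set terms and formulas agree provably.

For a context $\Gamma$, let $\rho\approx_\Gamma\rho'$ say that two lists of values are related entry by entry, each type being evaluated in $\rho$.

\begin{definition}
A judgement in context $\Gamma$ is \emph{valid} if its context and types are valid and $\AR^i$ derives the following from $\rho\approx_\Gamma\rho'$.
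\begin{itemize}
\item[-] For $A\ type$: the relations $\approx_{A[\rho]}$ and $\approx_{A[\rho']}$ coincide, and are symmetric, transitive and invariant under $\equiv$. If $A$ is small, they do not depend on the set components of their arguments.
\item[-] For $A=B$: the relations $\approx_{A[\rho]}$ and $\approx_{B[\rho']}$ coincide.
\item[-] For $a=b\in A$: we have $\sem a[\rho]\approx_{A[\rho]}\sem b[\rho']$. The judgement $a\in A$ is read as $a=a\in A$.
\end{itemize}
\end{definition}

We refer to this invariance under related environments as \emph{functionality}.

\begin{theorem}\label{sound}
Every derivable judgement of $\emtt+\mathsf{propext}$ is valid. The same holds for $\emtt^c$ with $\AR$ in place of $\AR^i$.
\end{theorem}
\begin{proof}
We use induction on derivations. For a valid context, $\approx_\Gamma$ is symmetric and transitive. The structural, conversion and substitution rules follow from this and from the substitution property. Each congruence rule is proved in the same way as the corresponding formation, introduction or elimination rule, since validity already compares two environments.

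\emph{Formation.} Symmetry, transitivity and invariance pass through each line of the table. For $\Sigma$ and $\Pi$ this uses that $C$ has the same relation at related arguments. For $B/R$ it uses the premiss that $R$ is an equivalence relation, and the functionality of $R^*$.

The only small constructor whose clause mentions $U,V$ is $\Sigma$. If $B$ is small and $\pi_1\bu$ is related to itself, then it is related to $(\pi_1u,\emptyset)$. So the relation of $C[\pi_1\bu]$ does not depend on $U$, and independence follows from that of $B$ and $C$.

The same observation will be used below without comment: \emph{an element of a small type may be replaced by its first component}. In particular the two readings of a quantifier over a small type are equivalent.

\emph{Propositions.} A proposition relates all values if it is true, and none otherwise. This validates proof irrelevance and $\mathsf{propext}$. It also shows that $\mathsf{true}\in\phi$ is valid exactly when $\phi^*$ follows from the context. The logical rules therefore become rules of intuitionistic logic. No witness has to be computed when $\vee$ or $\exists$ is eliminated, because the conclusion is a proposition. The introduction and reflection rules for $\mathsf{Eq}$ follow from its definition and functionality. Excluded middle is valid over $\AR$.

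\emph{Finite sets, $\Sigma$ and $+$.} A valid element of $\mathsf N_0$ makes the context contradictory, and every element of $\mathsf N_1$ is related to $\star$. The introduction rules for $\Sigma$ and $+$ are immediate.

If $\mathbf d\approx\mathbf d'$ in a $\Sigma$-type, their projections extend $\rho,\rho'$ to related environments. So the two values of $m$ are related in the motive evaluated at $\langle\pi_1\mathbf d,\pi_2\mathbf d\rangle$. This pair is related to $\mathbf d$, which gives elimination. The projections of $\langle\sem b,\sem c\rangle$ are related to $\sem b$ and $\sem c$, so functionality of $m$ gives computation. The argument for $+$ is the same in each of its two cases, which exclude one another.

\emph{Products.} Functionality of $c$ and $\beta$-conversion show that $\lambda x.c^0$ sends related arguments to related results. Elimination is the defining clause of $\Pi$. The $\beta$- and $\eta$-rules follow from $(\lambda x.c^0)b^0\equiv c^0[b^0]$.

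\emph{Quotients.} Elements related in $B$ satisfy $R^*$, by reflexivity and functionality. This gives introduction. The equality rule and effectiveness restate the defining clause. If $p\approx_{B/R}p'$, the compatibility premiss of the eliminator relates $\sem l[\rho,p]$ to $\sem l[\rho,p']$. Functionality relates the latter to $\sem l[\rho',p']$. Both relations hold in the motive at $p$, so elimination follows. Computation is immediate.

\emph{Power collections.} We have $0\in[\phi]^1\leftrightarrow\phi^*$, where comprehension applies because $\phi^*$ is elementary. Hence $[\phi]$ and $[\psi]$ are related exactly when $\phi^*\leftrightarrow\psi^*$. Moreover $\mathsf{Eq}(\Pw(1),a,[\top])^*$ is equivalent to $0\in a^1$. These facts give all the rules of $\Pw(1)$.

For $\Pw(B)$, introduction is functionality of $c$, and elimination is the defining clause. The $\beta$- and $\eta$-rules follow from
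$$b^0\in(\lambda x.c)^1\leftrightarrow0\in c^1[b^0],\qquad0\in\mathsf{Ap}(f,b)^1\leftrightarrow b^0\in f^1.$$

\emph{Lists.} Introduction is clear. The stages $\mathbf h_i=(h\bar i,H(i))$ satisfy
$$\mathbf h_0\equiv\sem a,\qquad\mathbf h_{i+1}\equiv\sem l[s|\bar i,\ s_{\bar i},\ \mathbf h_i].$$
Consider two lists $s,s'$ evaluated in related environments, and let $L$ be the motive. We claim that $s|\bar i\approx s'|\bar i$ implies $\mathbf h_i\approx_{L[s|\bar i]}\mathbf h'_i$.

We prove this by induction on $i$ in $\AR^i$, where induction is available for all formulas. The base case holds because $s|\bar0$ is related to the empty list. The step follows from the validity of $l$, because $s|\overline{i+1}$ is related to the result of appending $s_{\bar i}$ to $s|\bar i$.

Taking $i$ to be the length gives elimination. Computation on the empty list is the equation for $\mathbf h_0$. If $s$ has length $n$, the claim relates stage $n$ for $\mathsf{cons}(s,c)$ to stage $n$ for $s$. The equation for $\mathbf h_{n+1}$ and functionality of $l$ then give the remaining computation rule.
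\end{proof}

\begin{theorem}\label{conservative}
For every sentence $\phi$ of $L_2$,
$$\mtt\vdash\phi^\circ\iff\emtt\vdash\phi^\circ\iff\AR^i\vdash\phi,$$
$$\emtt^c\vdash\phi^\circ\iff\HH_{\omega^\omega}\vdash\phi.$$
\end{theorem}
\begin{proof}
We have $u\approx_Nv$ exactly when $\pi_1u\equiv\pi_1v\equiv\bar n$ for some $n$. Put
$$\hat n=\langle\bar n,\bar0\rangle,\qquad\hat X=\big(\bar0,\{y\mid\exists n\,(\pi_1y\equiv\bar n\wedge n\in X)\}\big).$$
Every self-related value of $N$ is related to exactly one $\hat n$. Every self-related value $(u,U)$ of $\Pw(N)$ is related to exactly one $\hat X$, namely for $X=\{n\mid\hat n\in U\}$.

The term representing a primitive recursive function $g$ sends $\hat n_1,\dots,\hat n_k$ to a value related to $\widehat{g(\vec n)}$. This follows by induction from its valid recursion equations. Also $(t\in X)^\circ$ is interpreted as membership of the first component of $\sem{t^\circ}$ in the set component of $\hat X$. Induction on formulas, with functionality at the quantifiers, now gives
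$$\AR^i\vdash(\phi^\circ)^*[\hat n,\hat X]\leftrightarrow\phi(n,X).$$

By Theorem \ref{sound}, if $\emtt+\mathsf{propext}$ proves $\phi^\circ$, then $\AR^i$ proves $\phi$. This covers $\mtt$ too, since its interpretation in $\emtt+\mathsf{propext}$ commutes with $(-)^\circ$. The converses are the soundness of $(-)^\circ$. The classical statement follows in the same way, using Theorem \ref{ARH}.
\end{proof}

\subsection{Church's thesis and the ordinal of $\mf$}
Besides $\mathrm{CT}$, consider Markov's principle and the uniformity principle:
\begin{align*}
\mathrm{MP}:&\quad\forall x\,(R\vee\neg R)\wedge\neg\neg\exists x\,R\to\exists x\,R,\\
\mathrm{UP}:&\quad\forall X\exists y\,R\to\exists y\forall X\,R.
\end{align*}
In $\emtt$, the variables $x,y$ range over $N$ and $X$ ranges over $\Pw(N)$. In all three schemes, $R$ is any proposition in any context.

\begin{theorem}\label{strength}
Each of the theories
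$$\mtt,\qquad\emtt,\qquad\emtt^c,\qquad\emtt+\mathrm{CT}+\mathrm{MP}+\mathrm{UP}$$
has ordinal $\varphi_\omega(0)$ and proves exactly the $\Pi^0_2$ theorems of $\HH_{\omega^\omega}$.
\end{theorem}
\begin{proof}
For the first three, combine Theorems \ref{conservative}, \ref{ARH} and \ref{known}(a) with Lemma \ref{forcing}. The fourth contains $\emtt$, so only its upper bound remains.

By functionality, the interpretation of an instance of one of the three schemes is equivalent to an instance of the same scheme in $\AR^i$, with $R^*$ evaluated at the representatives $\hat n,\hat X$. Hence every $L_2$ theorem of the fourth theory is provable in $\AR^i+\mathrm{CT}+\mathrm{MP}+\mathrm{UP}$.

We realize this theory in $\AR$, following Kreisel and Troelstra \cite{Tro}. Use Kleene's clauses for equations, connectives and number quantifiers. Let realizability commute with both set quantifiers, and put
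$$r\text{ realizes }t\in S\iff\langle r,t\rangle\in S^{\mathrm r}.$$
Here $X^{\mathrm r}=X$ and $\{x\mid\theta\}^{\mathrm r}=\{\langle r,x\rangle\mid r\text{ realizes }\theta\}$, and $(-)^{\mathrm r}$ commutes with $\rec$. The comprehension is legitimate because realizability of an elementary formula is elementary.

The translation commutes with substitution. Logic and induction are realized as usual, by realizers independent of the set variables. The axioms for set terms are realized by pairs of identity functions, and $\mathrm{UP}$ by the identity. The scheme $\mathrm{CT}$ has Kleene's realizer. The scheme $\mathrm{MP}$ is realized by a search, which terminates because $\AR$ is classical.

A realized $\Pi^0_2$ sentence is true, provably in $\AR$. Suppose next that $\mathrm{TI}(\prec)$ is realized and that $X$ is progressive. Instantiate the set quantifier with $\{\langle r,a\rangle\mid a\in X\}$. A constant function realizes the progressiveness of this set. So the conclusion is realized, and every $a$ belongs to $X$. Thus both kinds of sentences are already theorems of $\AR$.
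\end{proof}

\begin{corollary}
Both levels of $\mf$ are strictly weaker than $\ID$. Adding $\mathrm{AC!}^\circ$ to either level yields all the $\Pi^0_2$ theorems of $\ID$, so it is not a conservative extension.
\end{corollary}
\begin{proof}
Use Theorems \ref{strength} and \ref{known}, Lemma \ref{unique}, and the soundness of $(-)^\circ$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AL} R. Adams and Z. Luo. Classical predicative logic-enriched type theories. \emph{Ann. Pure Appl. Logic} 161, 2010.
\bibitem{Av} J. Avigad. Interpreting classical theories in constructive ones. \emph{J. Symb. Logic} 65, 2000.
\bibitem{AF} J. Avigad and S. Feferman. G\"odel's functional (``Dialectica'') interpretation. In \emph{Handbook of Proof Theory}. Elsevier, 1998.
\bibitem{Beeson} M. Beeson. \emph{Foundations of Constructive Mathematics}. Springer, 1985.
\bibitem{BM} B. van den Berg and I. Moerdijk. Aspects of predicative algebraic set theory I and II. \emph{Ann. Pure Appl. Logic} 156, 2008, and \emph{Theoret. Comput. Sci.} 412, 2011.
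\bibitem{BO} B. van den Berg and D. Otten. Conservativity of type theory over higher-order arithmetic. arXiv:2308.15288.
\bibitem{Car} A. Carboni. Some free constructions in realizability and proof theory. \emph{J. Pure Appl. Algebra} 103, 1995.
\bibitem{CR} A. Carboni and G. Rosolini. Locally cartesian closed exact completions. \emph{J. Pure Appl. Algebra} 154, 2000.
\bibitem{CV} A. Carboni and E. M. Vitale. Regular and exact completions. \emph{J. Pure Appl. Algebra} 125, 1998.
\bibitem{CMM} C. J. Cioffo, M. E. Maietti and S. Maschio. Fibred sets within a predicative and constructive effective topos. arXiv:2411.19239.
\bibitem{CH} T. Coquand and M. Hofmann. A new method for establishing conservativity of classical systems over their intuitionistic version. \emph{Math. Structures Comput. Sci.} 9, 1999.
\bibitem{Fef64} S. Feferman. Systems of predicative analysis. \emph{J. Symb. Logic} 29, 1964.
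\bibitem{Fef77} S. Feferman. Theories of finite type related to mathematical practice. In \emph{Handbook of Mathematical Logic}. North-Holland, 1977.
\bibitem{Fef82} S. Feferman. Iterated inductive fixed-point theories: application to Hancock's conjecture. In \emph{Patras Logic Symposion}. North-Holland, 1982.
\bibitem{Fri} H. Friedman. Iterated inductive definitions and $\Sigma^1_2$-AC. In \emph{Intuitionism and Proof Theory}. North-Holland, 1970.
\bibitem{eff} J. M. E. Hyland. The effective topos. In \emph{The L. E. J. Brouwer Centenary Symposium}. North-Holland, 1982.
\bibitem{IMMS} H. Ishihara, M. E. Maietti, S. Maschio and T. Streicher. Consistency of the intensional level of the Minimalist Foundation with Church's thesis and axiom of choice. \emph{Arch. Math. Logic} 57, 2018.
\bibitem{JM} A. Joyal and I. Moerdijk. \emph{Algebraic Set Theory}. Cambridge University Press, 1995.
\bibitem{m09} M. E. Maietti. A minimalist two-level foundation for constructive mathematics. \emph{Ann. Pure Appl. Logic} 160, 2009.
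\bibitem{Mai10} M. E. Maietti. Joyal's arithmetic universe as list-arithmetic pretopos. \emph{Theory Appl. Categ.} 24, 2010.
\bibitem{MM} M. E. Maietti and S. Maschio. A predicative variant of Hyland's Effective Topos. \emph{J. Symb. Logic} 86, 2021. arXiv:1806.08519.
\bibitem{MSab} M. E. Maietti and P. Sabelli. Equiconsistency of the Minimalist Foundation with its classical version. \emph{Ann. Pure Appl. Logic} 176, 2025. arXiv:2407.09940.
\bibitem{MS} M. E. Maietti and G. Sambin. Toward a minimalist foundation for constructive mathematics. In \emph{From Sets and Types to Topology and Analysis}. Oxford University Press, 2005.
\bibitem{MaMo} A. Marcone and A. Montalb\'an. The Veblen functions for computability theorists. \emph{J. Symb. Logic} 76, 2011.
\bibitem{RR} E. Robinson and G. Rosolini. Colimit completions and the effective topos. \emph{J. Symb. Logic} 55, 1990.
\bibitem{Sch} K. Sch\"utte. \emph{Proof Theory}. Springer, 1977.
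\bibitem{Tro} A. S. Troelstra, editor. \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}. Springer, 1973.
\end{thebibliography}

\end{document}
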